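\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title[Band rigidity from a single $\mu$-bubble]{Width and Rigidity under a Negative Ricci Bound from a Single $\mu$-Bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cruz's sharp Lipschitz bound for proper functions on three-manifolds with $\Ric\ge-2$, and determine its equality case. One weighted $\mu$-bubble gives the bound and shows at the same time that an extremal function is a multiple of the distance to the boundary. No limit of surfaces, implicit function theorem or continuation argument is needed. The original rigidity statement has to be corrected: its hyperbolic model is one endpoint of a one-parameter family of extremal metrics. We prove that this family contains all of them.
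\end{abstract}

\maketitle

\section{Introduction}

A lower curvature bound, combined with a topological hypothesis, can limit how far a manifold extends from its boundary. The usual setting for such results is a \emph{Riemannian band}, that is, a compact connected Riemannian manifold $N$ whose boundary components are divided into two nonempty groups $\partial_-N$ and $\partial_+N$. Its \emph{width} is the distance between the two groups.

In positive curvature, Gromov \cite{G1} bounded the width of $\mathbb T^2\times[-1,1]$ by $2\pi/3$ when the scalar curvature satisfies $R\ge6$, and Zhu \cite{Z} obtained the bound $\pi/2$ when $\Ric\ge2$. Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ} completed the equality case of Zhu's estimate. Negative Ricci bounds were treated by Chai and Sun \cite{CS1,CS2} for compact torical bands, and by Cruz \cite{Cr} for the following class of functions.

Let $M^3$ be a connected, orientable, noncompact manifold with compact boundary. Metrics on $M$ are not assumed complete, and $\partial M$ may be disconnected. Denote by $\mathcal F^{(0)}_M$ the set of smooth proper surjections $\phi:M\to[0,1)$ with $\phi^{-1}(0)=\partial M$ that satisfy the \emph{$(\star)_0$-condition}: the homology class of a regular level set, which is $\pm[\partial M]$, is not represented by a union of spheres.

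\begin{theorem}\label{main}
Let $T>0$, and let $g$ be a metric on $M$ with $\Ric\ge-2$ for which $\partial M$ has outward mean curvature $H\ge2\coth 2T$. Then every $\phi\in\mathcal F^{(0)}_M$ satisfies
$$
\Lip\phi\ge\frac1T .
$$
Equality holds if and only if $\phi=\operatorname{dist}(\cdot,\partial M)/T$ and, for some lattice $\Gamma\subset\mathbb R^2$ and some $\kappa\in[0,1]$, the manifold $(M,g)$ is isometric to $(\mathbb R^2/\Gamma)\times(0,T]$ with the metric
$$
g_\kappa=dr^2+(\cosh r)^{1+\kappa}(\sinh r)^{1-\kappa}\,ds_1^2
+(\cosh r)^{1-\kappa}(\sinh r)^{1+\kappa}\,ds_2^2 .
$$
\end{theorem}

For $T=\pi/4$ this is the main theorem of Cruz \cite[Theorem 1.2]{Cr}, with one necessary correction. The equality case is stated there with the hyperbolic metric $g_1$ alone, written in the variable $t=\pi/4-r$. \emph{In that form it is false.} The metric $g_0=dr^2+\frac12\sinh(2r)(ds_1^2+ds_2^2)$ satisfies all the hypotheses and attains equality, but its scalar curvature is not constant; see Section~\ref{models}. The next statement says exactly when the original conclusion holds.

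\begin{corollary}\label{hyp}
In the equality case of Theorem~\ref{main}, each of the following is equivalent to $\kappa=1$: the sectional curvature is at least $-1$; the scalar curvature is bounded; the scalar curvature equals $-6$ at some point.
\end{corollary}

We also recover the width estimate of \cite{CS1,Cr}.

\begin{corollary}\label{width}
If $N=\mathbb T^2\times[-1,1]$ has $\Ric\ge-2$ and $H\ge2\coth2T$ on $\partial_-N$, then its width is at most $T$.
\end{corollary}

The metrics $g_\kappa$ are not new. They occur among the extremal compact torical bands of Chai and Sun \cite[Section 1.3]{CS2}. Their analogues in positive curvature were found in \cite{HKKZ}, where they lead to a similar correction of \cite[Theorem 5.1]{Z}.

Our contribution is the proof. In earlier work most of the effort goes into the equality case. The method of Zhu \cite{Z}, followed in \cite{CS1,Cr}, constructs a sequence of $\mu$-bubbles meeting a fixed compact set and extracts a limit by curvature estimates. It then builds a local foliation by the implicit function theorem, shows that the leaves are minimizers, and continues the foliation across the manifold. The method of \cite{HKKZ} solves a nonlinear elliptic equation on an exhaustion and passes to a limit.

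We replace these steps by one elementary lemma. If a certain pointwise inequality is strict on a small ball, a compactly supported weight (Lemma~\ref{weight}) transfers the strictness to the mean curvature of $\partial M$. A single $\mu$-bubble then contradicts the $(\star)_0$-condition. So the inequality is nowhere strict, which makes $T\phi$ a smooth distance function on all of $M$. The metric is then found by integrating along its gradient lines. Apart from textbook material, we use only the existence of $\mu$-bubbles in a compact band with strict barriers.

The ingredients have their own history. Weighted $\mu$-bubbles come from \cite{G2,CL}. Lemma~\ref{stab} is a special case of a computation of Chai and Sun \cite[Section 3]{CS1}, based on Zhu's form of the Gauss equation. Redistributing curvature by a conformal factor goes back to Kazdan--Warner \cite{KW} and Ehrlich \cite{E}, and Liu \cite{L} combined it with minimal surfaces. Moving the critical points of a weight into a small ball is a device from Carleman estimates, used by Fursikov and Imanuvilov \cite{FI}.

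\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{prelim} sets up the weighted functional and constructs the weight. Section~\ref{proof} proves Theorem~\ref{main} and its corollaries. The higher-genus and scalar curvature theorems of \cite{Cr} are separate results and are not treated here.

\section{The weighted prescribed mean curvature functional}\label{prelim}

For a surface with unit normal $\nu$, we write $A=\nabla\nu$, $H=\tr A$, and $K$ for the Gauss curvature. On the boundary of a manifold we always use the outward unit normal, denoted by $\eta$.

Let $N^3$ be an oriented Riemannian band and let $h,w\in C^\infty(N)$. Consider
$$
\mu(\Omega)=\int_{\partial^*\Omega}e^{-w}\,d\mathcal H^2+\int_{N\setminus\Omega}h\,e^{-w}\,d\mathcal H^3
$$
on the Caccioppoli sets $\Omega\subset N$ that contain a neighborhood of $\partial_+N$ and miss a neighborhood of $\partial_-N$. The reduced boundary $\partial^*\Omega$ is taken in the interior of $N$.

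\begin{proposition}[Existence of $\mu$-bubbles]\label{exist}
Suppose that
\begin{equation}\label{barrier}
H-\eta(w)>h\ \text{ on }\partial_-N,\qquad H-\eta(w)>-h\ \text{ on }\partial_+N .
\end{equation}
Then $\mu$ has a minimizer $\Omega$, and $\partial\Omega$ is a smooth closed embedded surface in the interior of $N$, homologous to $\partial_-N$.
\end{proposition}

For $w=0$ this is the standard existence theorem; see \cite[Section 5.1]{G2} and \cite[Section 4]{R}. The general case is the same theorem for the function $e^{w/2}h$ and the metric $e^{-w}g$, in which $\partial N$ has mean curvature $e^{w/2}(H-\eta(w))$.

Define a function on the unit tangent bundle by
$$
Q_h(\nu)=R-\Ric(\nu,\nu)+h^2+\nu(h).
$$

\begin{lemma}\label{stab}
Let $\Omega$ be such a minimizer, with outward unit normal $\nu$. Every component $\Sigma$ of $\partial\Omega$ satisfies
$$
4\pi\chi(\Sigma)\ge\int_\Sigma\Big(Q_h(\nu)+\Delta w+h\,\nu(w)-\tfrac14|\nabla w|^2\Big).
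$$
\end{lemma}

\begin{proof}
The first variation gives $H-\nu(w)=h$. The second variation gives, for every $\varphi\in C^\infty(\Sigma)$,
$$
\int_\Sigma e^{-w}|\nabla^\Sigma\varphi|^2\ge
\int_\Sigma e^{-w}\big(|A|^2+\Ric(\nu,\nu)+\nabla^2w(\nu,\nu)+\nu(h)\big)\varphi^2 .
$$
Take $\varphi=e^{w/2}$, so that the left side is at most $\frac14\int_\Sigma|\nabla w|^2$. On the right side substitute
\begin{align*}
|A|^2+\Ric(\nu,\nu)&=R-\Ric(\nu,\nu)+H^2-2K,\\
\nabla^2w(\nu,\nu)&=\Delta w-\Delta_\Sigma w-H\nu(w),
\end{align*}
the first of which is the Gauss equation. Since $H^2-H\nu(w)=Hh=h^2+h\,\nu(w)$, the Gauss--Bonnet theorem gives the claim.
\end{proof}

The weight is supplied by the following lemma.

\begin{lemma}\label{weight}
Let $(M^3,g)$ be connected with compact boundary, let $B$ be a nonempty open subset of its interior, and let $F:M\to\mathbb R$ be continuous. There is a smooth compactly supported function $w$ on $M$ such that
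$$
\eta(w)<0\ \text{ on }\partial M,\qquad \Delta w\ge F|\nabla w|\ \text{ on }M\setminus B .
$$
\end{lemma}

\begin{proof}
Choose a smooth function $u$ with $u>0$ and $\eta(u)<0$ on $\partial M$, and with $u=-1$ outside a compact set. After a small perturbation, the critical points of $u$ in the compact set $\{u\ge0\}$ are nondegenerate, hence finite in number. They lie in the interior of $M$, which is connected, so a diffeomorphism $\Phi$ with compact support in the interior carries them into $B$. Replace $u$ by $u\circ\Phi^{-1}$. Then $|\nabla u|$ has a positive lower bound on the compact set $\{u\ge0\}\setminus B$.

For $\lambda>0$, put $w=e^{-\lambda/u}$ where $u>0$, and $w=0$ elsewhere. This function is smooth, satisfies $\eta(w)<0$ on $\partial M$, and vanishes with all its derivatives on $\{u\le0\}$. On $\{u>0\}$,
$$
\Delta w-F|\nabla w|=\frac{\lambda w}{u^4}\Big((\lambda-2u)|\nabla u|^2+u^2\big(\Delta u-F|\nabla u|\big)\Big),
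$$
which is nonnegative outside $B$ once $\lambda$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $(M,g)$ and $\phi$ be as in Theorem~\ref{main}, and suppose that $\Lip\phi\le1/T$. Put
$$
r=T(1-\phi),\qquad h=2\coth2r .
$$
Then $r:M\to(0,T]$ is proper, $r^{-1}(T)=\partial M$, $|\nabla r|\le1$, and $H\ge h$ on $\partial M$.

\subsection{The estimate under the Ricci bound}

The next proposition proves the inequality in Theorem~\ref{main}, since it rules out $\Lip\phi<1/T$. It is also the main step of the equality case.

\begin{proposition}\label{key}
At every point of $M$ we have $|\nabla r|=1$, and $\Ric+2g$ vanishes on the plane $(\nabla r)^\perp$.
\end{proposition}

\begin{proof}
Since $\nabla h=-(h^2-4)\nabla r$, every unit vector $\nu$ satisfies
$$
Q_h(\nu)=\tr_{\nu^\perp}(\Ric+2g)+(h^2-4)\big(1-\nu(r)\big).
$$
Both terms are nonnegative. Their sum vanishes only if $\nu=\nabla r$ and $\Ric+2g$ vanishes on $\nu^\perp$. So if the proposition fails at some point, then $Q_h>0$ on all unit vectors at that point. By continuity, $Q_h>0$ over the closure of a small ball $B$ in the interior of $M$.

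\smallskip
\emph{Choice of the weight.} Take $w$ from Lemma~\ref{weight} with $F=h+2$, and set
$$
W=\Delta w-(h+2)|\nabla w| .
$$
Thus $W\ge0$ outside $B$, and $H-\eta(w)>h$ on $\partial M$. These properties persist when $w$ is multiplied by a positive constant. Taking that constant small, we may also assume that $|\nabla w|\le1$ on $M$ and $Q_h+W>0$ over $\overline B$.

\smallskip
\emph{Choice of the band.} Fix a compact connected set $C$ containing $\partial M$, $\overline B$ and the support of $w$. For $0<\sigma<\delta<\min_C r$, define on $\{r\ge\delta\}$
$$
k=(1+\delta)h_\sigma,\qquad\text{where } h_\sigma=2\coth\big(2(r-\sigma)\big).
$$
From $\Ric\ge-2$ and $|\nabla h_\sigma|\le h_\sigma^2-4$ we get
\begin{equation}\label{Qk}
Q_k\ge-4+(1+\delta)^2h_\sigma^2-(1+\delta)(h_\sigma^2-4)>0 .
\end{equation}
As $\delta\to0$, we have $k\to h$ and $\nabla k\to\nabla h$ uniformly on $C$ and uniformly in $\sigma$. Hence we can fix a small regular value $\delta$ of $r$ such that, for all $\sigma\in(0,\delta)$,
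\begin{equation}\label{open}
k\le h+1\ \text{on }C,\qquad H-\eta(w)>k\ \text{on }\partial M,\qquad Q_k+W>0\ \text{over }\overline B .
\end{equation}

Let $N$ be the component of $\{r\ge\delta\}$ containing $C$. It is a compact band with $\partial_-N=\partial M$ and $\partial_+N=N\cap\{r=\delta\}$. The latter set is nonempty because $M$ is connected and noncompact. On $\partial_+N$ we have $k\to+\infty$ as $\sigma\uparrow\delta$. So we can fix $\sigma$ such that both conditions in \eqref{barrier} hold with $k$ in place of $h$.

\smallskip
\emph{The bubble.} We have $Q_k+W>0$ over all of $N$, by \eqref{open} over $B$ and by \eqref{Qk} elsewhere. Let $\Omega$ be the minimizer given by Proposition~\ref{exist} for $k$ and $w$. Wherever $\nabla w\ne0$ we have $0<k\le h+1$ and $|\nabla w|\le1$. Lemma~\ref{stab} therefore gives
$$
4\pi\chi(\Sigma)\ge\int_\Sigma\big(Q_k(\nu)+W\big)>0
$$
for every component $\Sigma$ of $\partial\Omega$. Thus $\partial M$ is homologous to a union of spheres, contrary to the $(\star)_0$-condition.
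\end{proof}

\subsection{Equality case}

Since $r$ is proper and $|\nabla r|=1$, its gradient flow identifies $M$ with $\partial M\times(0,T]$, with a metric of the form $dr^2+g_r$. In particular $T\phi=T-r$ is the distance to $\partial M$. Moreover $\partial M$ is connected, so $\chi(\partial M)\le0$ by the $(\star)_0$-condition. From now on $A$, $H$ and $K$ refer to the level sets of $r$ with normal $\partial_r$, and a prime denotes $\nabla_{\partial_r}$.

\smallskip
\emph{The equations along the flow.} The form $\Ric+2g$ is positive semidefinite and vanishes on $\partial_r^\perp$. Hence
$$
\Ric=-2g+2f\,dr^2,\qquad R=-6+2f,
$$
for a smooth function $f\ge0$. In dimension three, the plane orthogonal to a unit vector $e$ has sectional curvature $R/2-\Ric(e,e)$. This equals $-1-f$ for the plane $\partial_r^\perp$, and $-1+f$ for every plane containing $\partial_r$. The Gauss equation, the Riccati equation and the $\partial_r$-component of the Bianchi identity $\operatorname{div}\Ric=\frac12dR$ thus read
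\begin{equation}\label{structure}
K=\det A-1-f,\qquad A'=-A^2+(1-f)I,\qquad f'=-2Hf .
\end{equation}
Let $A^\circ$ be the trace-free part of $A$. The Riccati equation gives $(\det A)'=H(1-f-\det A)$. Using also $A^2=HA-(\det A)I$, we obtain from \eqref{structure}
\begin{equation}\label{ode}
K'=-HK,\qquad H'+H^2=4+2K,\qquad (A^\circ)'=-HA^\circ .
\end{equation}

\smallskip
\emph{The level sets are flat.} Fix a flow line, and let $H_0$ and $K_0$ be the values of $H$ and $K$ at its endpoint on $\partial M$. Let $J>0$ be the area density of $g_r$ relative to $g_T$ along this line, so that $J'=HJ$ and $J(T)=1$. By \eqref{ode}, $KJ$ is constant and $J''=4J+2K_0$. Hence, with $t=T-r$,
$$
2J=2\cosh2t-H_0\sinh2t+K_0(\cosh2t-1).
$$
Since $J>0$ for $t<T$, letting $t\to T$ yields
$$
K_0(\cosh2T-1)\ge(H_0-2\coth2T)\sinh2T\ge0 .
$$
This holds at every point of $\partial M$, while $\int_{\partial M}K_0=2\pi\chi(\partial M)\le0$. Therefore $K_0\equiv0$ and $H_0\equiv2\coth2T$. So $\partial M$ is a flat torus, $J=\sinh2r/\sinh2T$, and on all of $M$
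$$
K=0,\qquad H=2\coth2r .
$$

\smallskip
\emph{The metric.} On $\partial M$ the mean curvature is constant and $\Ric(\partial_r,\cdot)$ has no tangential part. By the Codazzi equation, $A^\circ$ is divergence-free there. In Euclidean coordinates $(s_1,s_2)$ on the universal cover of $\partial M$, this says that the doubly periodic function $A^\circ_{11}-iA^\circ_{12}$ is holomorphic, hence constant. After rotating the coordinates, there is thus a constant $\kappa\ge0$ such that
$$
A^\circ=\frac{\kappa}{\sinh2r}\operatorname{diag}(-1,1)
$$
at $r=T$. By \eqref{ode} the same formula holds for all $r$, in the frame $e_1,e_2$ obtained by parallel transport along the flow lines. The principal curvatures are therefore
\begin{equation}\label{principal}
\lambda_{1,2}=\frac{\cosh2r\mp\kappa}{\sinh2r}
=\frac{1\pm\kappa}{2}\tanh r+\frac{1\mp\kappa}{2}\coth r .
\end{equation}
The coordinate fields satisfy $(\partial_{s_i})'=A\,\partial_{s_i}$, so $\partial_{s_i}=a_i(r)e_i$ with $a_i'/a_i=\lambda_i$. Integrating \eqref{principal} and rescaling $s_1,s_2$ by constants gives $g=g_\kappa$ on $(\mathbb R^2/\Gamma)\times(0,T]$ for a lattice $\Gamma$. Finally, the Gauss equation in \eqref{structure} gives
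\begin{equation}\label{f}
f=\lambda_1\lambda_2-1=\frac{1-\kappa^2}{\sinh^22r},
\end{equation}
and $f\ge0$ forces $\kappa\le1$.

\subsection{The extremal metrics and consequences}\label{models}

\begin{proof}[End of the proof of Theorem~\ref{main}]
It remains to check that each $g_\kappa$ with $\kappa\in[0,1]$ attains equality. The level sets of $r$ have principal curvatures \eqref{principal}, so $H=2\coth2r$. The Ricci tensor of this doubly warped product is diagonal in the frame $e_1,e_2,\partial_r$, with
\begin{align*}
\Ric(e_i,e_i)&=-\lambda_i'-H\lambda_i=-\frac{(\lambda_i\sinh2r)'}{\sinh2r}=-2,\\
\Ric(\partial_r,\partial_r)&=-H'-\lambda_1^2-\lambda_2^2=-2+\frac{2(1-\kappa^2)}{\sinh^22r}\ge-2 .
\end{align*}
The function $\phi=1-r/T$ is proper and has $\Lip\phi=1/T$. It satisfies the $(\star)_0$-condition because $[\partial M]\ne0$ and $\pi_2(M)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hyp}]
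The scalar curvature is $-6+2f$ and the least sectional curvature is $-1-f$. By \eqref{f}, the function $f$ vanishes identically if $\kappa=1$, and is everywhere positive and unbounded if $\kappa<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{width}]
If the width exceeds $T$, smoothing the distance function gives a smooth $\phi:N\to[0,1]$ with $\phi^{-1}(0)=\partial_-N$, $\phi^{-1}(1)=\partial_+N$ and $\Lip\phi<1/T$; see \cite[Section 4]{Z}. This contradicts Theorem~\ref{main} for $M=N\setminus\partial_+N$.
\end{proof}

\begin{rem}
The metrics with $\kappa<1$ are lost in \cite{Cr} at the Riccati comparison. It is inferred there, from the length $\pi/4$ of the maximal foliation, that a principal curvature of the initial leaf has absolute value $\coth(\pi/4)$. The comparison gives only an upper bound. For $g_0$ with $T=\pi/4$, both principal curvatures of the boundary equal $\coth(\pi/2)$.
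\end{rem}

\end{document}
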